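\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\bf PAINLEV\'E III SOLUTIONS AND POLARIZATION SWITCHING IN NONINTEGRABLE BIREFRINGENT OPTICAL FIBERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the Galilean reduction of the coupled nonlinear Schr\"odinger equations of a birefringent fiber for arbitrary Kerr coefficients. The general solution is given by the third Painlev\'e transcendent when the birefringence $k$ is real, and by Bessel functions when it is imaginary. For real $k$ we derive explicit formulae connecting the fields at small and large distances. We then prove that, uniformly for small $k$, these solutions govern every smooth localized pulse, of any size, which disperses at $k=0$. This yields a closed formula for the final polarization of the pulse, which is discontinuous at $k=0$.
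\end{abstract}

\section{Introduction}

The circularly polarized components $u(x,t)$, $v(x,t)$ of light in a birefringent Kerr fiber obey
\begin{equation}\label{sys}
\begin{aligned}
iu_x+u_{tt}+kv+(\alpha|u|^2+\beta|v|^2)u&=0,\\
iv_x+v_{tt}+ku+(\alpha|v|^2+\beta|u|^2)v&=0.
\end{aligned}
\end{equation}
Here $x$ is the distance, $t$ the retarded time, $k$ the birefringence, and $\alpha,\beta$ are real. For $\beta=0$ the same equations describe a directional coupler. For $\alpha=\beta$ and real $k$ they are equivalent to the Manakov system \cite{MA}, but in general they are not integrable \cite{ZS}.

Alfinito, Leo, Leo, Soliani and Solombrino \cite{AL} determined the point symmetries of Eqs.~(\ref{sys}) and used them to construct exact solutions. They integrated the reduction by the Galilean boost for $\alpha=\beta$ and real $k$. For $\alpha\ne\beta$ their boost-invariant solutions require an imaginary $k$ and $|u|=|v|$. They left the physical role of these solutions as an open problem. By contrast, the $t$-independent reduction is known to be solvable in elliptic functions for all $\alpha,\beta$ and real $k$ \cite{JE,DA,HE}.

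In this work we obtain three results for arbitrary $\alpha$ and $\beta$.

i) We find \emph{all} the boost-invariant solutions for real and for imaginary $k$. In the physical case of real $k$ the ratio $u/v$ solves the third Painlev\'e equation.

ii) For real $k$ we connect the behaviours of these solutions at $x=0$ and $x=\infty$, including both amplitudes and both phases.

iii) We prove that a pulse which disperses at $k=0$ follows, for small $k$, one of these solutions along each ray $t/x={\rm const}$. The error is $O(x^{-7/8})$ uniformly in $k$, and the pulse need not be small.

The connection problem for Painlev\'e III itself is classical \cite{MT,JI,KI}; see also \cite{BL}. We use the isomonodromy method \cite{JM,FI}, in a self-contained form adapted to the fields $u,v$. Long-distance asymptotics of small pulses go back to \cite{HN} for the scalar equation, and were obtained in \cite{VR,MS} for cubic systems without linear coupling. Large pulses were treated by Deift and Zhou for the defocusing scalar equation \cite{DZ} and its short-range perturbations \cite{DP}. The linear coupling in (\ref{sys}) is not of short range: however small $k$ is, it changes the pulse completely at $x\sim1/k$. To our knowledge, neither the Painlev\'e reduction of (\ref{sys}) nor this transition has been described before.

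In Sec.~2 we set up the reduction. Sec.~3 gives its general solution and Sec.~4 the connection formulae. Pulses are treated in Sec.~5, and Sec.~6 contains the conclusions.

\section{The Galilean reduction}

\subsection*{a) The reduced equations}

Let $\psi=(u,v)^T$, let $\sigma_j$ be the Pauli matrices, and put $h=(\alpha+\beta)/2$, $g=(\alpha-\beta)/2$. For $x>0$, the solutions invariant under the boost are \cite{AL}
\begin{equation}\label{ans}
\psi=x^{-1/2}e^{it^2/4x}\,\Phi(x),\qquad \Phi=(U,V)^T,
\end{equation}
where
\begin{equation}\label{red}
i\Phi'+k\sigma_1\Phi+\frac1xN(\Phi)=0,\qquad N(\Phi)=(hm+d\sigma_3)\Phi .
\end{equation}
Here and below $A=(U+V)/\sqrt2$ and $B=(U-V)/\sqrt2$ are the linearly polarized components, and
\begin{equation}\label{not}
\begin{gathered}
m=|U|^2+|V|^2,\qquad p=g|U|^2,\qquad r=g|V|^2,\qquad d=p-r,\\
a=g|A|^2,\qquad b=g|B|^2,\qquad \nu=gm=p+r=a+b .
\end{gathered}
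\end{equation}
Except in Case a) of Sec.~3, $k$ is real. Then $m$ is constant and every solution exists for $0<x<\infty$. The change $v\to-v$ reverses the sign of $k$, so we may take $k\ge0$.

\subsection*{b) Asymptotic data and dependence on the initial values}

In this subsection the constants depend only on bounds for $|\alpha|$, $|\beta|$ and $|\Phi|$. Let $k>0$ and $s=kx$.

Since $|\partial_s|U|^2|\le m$, we have $d=d_-+O(s)$ as $s\to0$. Hence $Us^{-i(hm+d_-)}$ and $Vs^{-i(hm-d_-)}$ have bounded derivatives. There are therefore constants $U_-,V_-$ such that, for $s\le1$,
\begin{equation}\label{zero}
U=U_-s^{i(hm+d_-)}+O(s),\qquad V=V_-s^{i(hm-d_-)}+O(s).
\end{equation}

For large $s$, the functions $z_1=e^{-is}A$, $z_2=e^{is}B$ satisfy
\[
\partial_sz_{1,2}=\frac is\Big[(hm+g|z_{2,1}|^2)z_{1,2}+g\,\bar z_{1,2}\,z_{2,1}^2\,e^{\mp4is}\Big].
\]
For $s\ge s_*$, with $s_*$ large, the near-identity change
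\[
Z_{1,2}=z_{1,2}\pm\frac g{4s}\,\bar z_{1,2}\,z_{2,1}^2\,e^{\mp4is}
\]
removes the oscillating terms. It gives
\begin{equation}\label{nf}
Z_s=\frac is\,\Omega Z+R(s,Z),\qquad |R|+|\partial_ZR|\le C\rho(s),
\end{equation}
with $\rho=s^{-2}$ and $\Omega={\rm diag}(h|Z|^2+g|Z_2|^2,\ h|Z|^2+g|Z_1|^2)$. Thus the $|Z_l|^2$ converge at the rate $1/s$, and $a,b$ have limits $a_+,b_+$. Integrating as before, we get
\begin{equation}\label{inf}
A=A_+e^{is}s^{i(hm+b_+)}+O(1/s),\qquad B=B_+e^{-is}s^{i(hm+a_+)}+O(1/s).
\end{equation}

Let $T(x,x')$ be the flow of (\ref{red}) from $x'$ to $x$. We claim that, uniformly in $k\ge0$,
\begin{equation}\label{lip}
\|DT(x,x')\|\le C\big(1+|\ln(x/x')|\big)^2 .
\end{equation}
For $s\le s_*$, Eq.~(\ref{red}) itself has the form (\ref{nf}), with $Z=\Phi$ and $\rho=1$. In both regions $\Omega$ is real, diagonal and linear in the $|Z_l|^2$. For a solution $\delta Z$ of the linearized equation, put $e=|\delta Z|$ and $j=\sum_l|\delta(|Z_l|^2)|$. Since $\partial_s|Z_l|^2=2{\rm Re}(\bar Z_lR_l)$, we have
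\[
|j_s|\le C\rho e,\qquad |e_s|\le Cj/s+C\rho e .
\]
With $E(s)=e(s_0)+|\int_{s_0}^s\rho e|$, it follows that $j\le CE$ and $e\le C(1+|\ln(s/s_0)|)E$. When $s$ moves from $s_0$ away from $s_*$, the integral of $\rho(s)(1+|\ln(s/s_0)|)$ stays bounded. Gronwall's inequality then gives $E\le Ce(s_0)$.

The opposite direction obeys the same bound. Indeed, (\ref{red}) is Hamiltonian, and a real symplectic matrix has the same norm as its inverse. Composing the two regions proves (\ref{lip}). For $k=0$ the same argument applies with $R=0$. The balls $|\Phi|\le M$ are convex and invariant, so (\ref{lip}) is also a Lipschitz bound on them.

\section{Exact solutions}

{\bf Case a)} Let $k=ik_1$, with $k_1\ne0$ real. Then (\ref{red}) conserves $d$ instead of $m$. We write
\begin{equation}\label{im1}
\Phi=\chi\,\exp\Big(ih\int^x|\chi|^2\,\frac{dx}x\Big),
\end{equation}
and obtain the linear system $\chi'=(-k_1\sigma_1+id\sigma_3/x)\chi$. Let
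\[
f_d(x)={}_0F_1\big(\tfrac12+id;\ k_1^2x^2/4\big),
\]
which is a multiple of $x^{1/2-id}I_{id-1/2}(|k_1|x)$ and solves $f''+2idf'/x=k_1^2f$. Substitution shows that the general solution is
\begin{equation}\label{im2}
\chi=c_1x^{id}\begin{pmatrix}f_d\\-f_d'/k_1\end{pmatrix}
+c_2x^{-id}\begin{pmatrix}-f_{-d}'/k_1\\f_{-d}\end{pmatrix}.
\end{equation}
The quantity $|\chi_1|^2-|\chi_2|^2$ is constant, and tends to $|c_1|^2-|c_2|^2$ as $x\to0$. Hence (\ref{im1}) and (\ref{im2}), with arbitrary complex $c_1,c_2$ and $d=g(|c_1|^2-|c_2|^2)$, give all solutions of (\ref{red}). The solutions with $|u|=|v|$ considered in \cite{AL} have $d=0$.

\medskip
{\bf Case b)} Let $k\ne0$ be real, and put $w=U/V$. Equation (\ref{red}) gives
\begin{align}
x\,\frac{w'}w&=ikx\Big(\frac1w-w\Big)+2id,\label{ric}\\
d'&=2ikg(\bar UV-U\bar V)=ik\Big[\nu\Big(\frac1w-w\Big)+d\Big(\frac1w+w\Big)\Big].\label{dpr}
\end{align}
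We differentiate (\ref{ric}), and eliminate $w'$ and $d'$ from its right-hand side by (\ref{ric}) and (\ref{dpr}). The terms containing $d$ cancel, leaving
\[
\Big(x\frac{w'}w\Big)'=k(i-2\nu)\Big(\frac1w-w\Big)+k^2x\Big(\frac1{w^2}-w^2\Big).
\]
In the variable $z=ikx$ this is the third Painlev\'e equation
\begin{equation}\label{P3}
w_{zz}=\frac{w_z^2}w-\frac{w_z}z+\big[1+i(\alpha-\beta)m\big]\frac{1-w^2}z+w^3-\frac1w .
\end{equation}

Every nonzero solution of (\ref{red}) has $UV\ne0$ at some point $x_0$. Its ratio $w$ is the solution of (\ref{P3}) with $w(x_0)=U(x_0)/V(x_0)$ and with $w'(x_0)$ given by (\ref{ric}). The fields then follow from one quadrature,
\begin{equation}\label{rec}
V=V(x_0)\exp\Big(i\int_{x_0}^x\Big[kw+\frac{hm-d}x\Big]dx\Big),\quad U=wV,\quad d=\nu\,\frac{|w|^2-1}{|w|^2+1},
\end{equation}
continued analytically through the zeros of $V$. Equations (\ref{ans}), (\ref{P3}) and (\ref{rec}) thus give \emph{all boost-invariant solutions, for any $\alpha$ and $\beta$}. They are regular for $x>0$.

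The constants $w=\pm1$ are the scalar solutions $u=\pm v$. For $\alpha=\beta$, Eq.~(\ref{ric}) is a Riccati equation, and one recovers the trigonometric solutions of \cite{AL}. Equation (\ref{P3}) belongs to the family studied in \cite{MT}, here with a complex parameter.

\section{The connection formulae}

We now express $(A_+,B_+)$ in terms of $(U_-,V_-)$. Passing to the variable $kx$ and removing the factor $(kx)^{ihm}$ does not change these data. We may therefore set $k=1$ and $h=0$.

\subsection*{a) The linear problem}

Put $Q=g\Phi\Phi^\dagger-\nu/2$ and $\tilde Q=\sigma_3Q\sigma_3$. Then $Q\Phi=\frac\nu2\Phi$ and $Q+\tilde Q=d\sigma_3$. For $\lambda>1$ consider
\begin{equation}\label{lax}
\begin{aligned}
y_\lambda&=iL_1y,& L_1&=x\sigma_1+\frac Q{\lambda-1}+\frac{\tilde Q}{\lambda+1},\\
y_x&=iL_2y,& L_2&=\lambda\sigma_1+\frac dx\,\sigma_3 .
\end{aligned}
\end{equation}
This is a symmetric specialization of a Lax pair of Jimbo--Miwa type \cite{JM}. Equation (\ref{red}) reads $\Phi'=iL_2(1)\Phi$, so that $Q'=i[L_2(1),Q]$ and $\tilde Q'=i[L_2(-1),\tilde Q]$. These relations cancel the poles of $\partial_xL_1-\partial_\lambda L_2+i[L_1,L_2]$. The remaining terms are $id[\sigma_1,\sigma_3]+i[Q+\tilde Q,\sigma_1]=0$. Hence the system (\ref{lax}) is compatible.

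Since $L_1$ is Hermitian, $|y|$ does not depend on $\lambda$. By Duhamel's formula, replacing $L_1$ on an interval by another Hermitian matrix $L$ changes $y$ by at most $|y|\int\|L_1-L\|\,d\lambda$. We shall use this estimate repeatedly.

Put $\mu=\lambda-1$. The exponents $\pm i\nu/2$ at $\mu=0$ do not differ by a nonzero integer. So the first equation has a Frobenius solution
\[
y=(\mu/2)^{i\nu/2}\big(\Phi(x)+O(\mu)\big),
\]
which is smooth in $x$. The vector $y_x-iL_2y$ also solves the first equation, and tends to zero as $\mu\to0$. Its norm is constant, so it vanishes. Thus $y$ solves both equations.

Next, with $c=(a-b)/2$, we have
\[
L_1=\Big[x+\frac c\mu-\frac c{\mu+2}\Big]\sigma_1+H,
\]
where $H$ anticommutes with $\sigma_1$, $H=O(1/\mu)$ and $H_\mu=O(1/\mu^2)$. We factor out the flow of the first term. The remaining coefficient then carries the factors $e^{\pm2ix\mu}$, and one integration by parts gives, for $\mu\ge\mu_1$,
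\begin{equation}\label{av}
y|_{\mu}=\exp\Big(i\sigma_1\int_{\mu_1}^\mu\Big[x+\frac c{\mu'}-\frac c{\mu'+2}\Big]d\mu'\Big)\,y|_{\mu_1}+O\Big(\frac1{x\mu_1}\Big).
\end{equation}
Consequently $\eta=e^{-ix\lambda\sigma_1}y$ has a limit $\Xi$ as $\lambda\to\infty$, locally uniformly in $x$. Moreover $\eta_x=i(d/x)e^{-2ix\lambda\sigma_1}\sigma_3\eta$. We integrate this between two values of $x$ and let $\lambda\to\infty$. The Riemann--Lebesgue lemma shows that \emph{$\Xi$ does not depend on $x$}.

\subsection*{b) The limits of large and small $x$}

We write $y_{A,B}=(y_1\pm y_2)/\sqrt2$, and likewise $\Xi_{A,B}$. The model equation $y_z=i(\sigma_1+Q/z)y$ has the solution
\[
y_A=Az^{i\nu/2}e^{iz}\,{}_1F_1(ib;1+i\nu;-2iz),\qquad
y_B=Bz^{i\nu/2}e^{iz}\,{}_1F_1(1+ib;1+i\nu;-2iz),
\]
as follows from the contiguous relations of Kummer's function. It equals $z^{i\nu/2}(\Phi+O(z))$ for small $z$. For $z\to+\infty$, Kummer's expansion \cite[\S13.7]{DL} gives, uniformly for bounded parameters,
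\begin{equation}\label{kum}
\begin{aligned}
y_A&=Az^{i\nu/2}e^{iz}(2z)^{-ib}\,e^{\pi b/2}\,\frac{\Gamma(1+i\nu)}{\Gamma(1+ia)}+O(1/z),\\
y_B&=Bz^{i\nu/2}e^{-iz}(2z)^{-ia}\,e^{-\pi a/2}\,\frac{\Gamma(1+i\nu)}{\Gamma(1+ib)}+O(1/z).
\end{aligned}
\end{equation}

{\bf Case I: $x\to\infty$.} Take $\mu_1=x^{-1/2}$. On $0<\mu\le\mu_1$ we drop $\tilde Q/(\mu+2)$, at a cost $O(x^{-1/2})$. There $y$ is then $(2x)^{-i\nu/2}$ times the model solution at $z=x\mu$, and (\ref{kum}) applies at $\mu_1$. On $\mu\ge\mu_1$ we use (\ref{av}), in which the terms with $c$ integrate to $-c\ln(\mu_1/2)+O(\mu_1)$. Since $\nu/2-c=b$ and $\nu/2+c=a$, the powers of $\mu_1$ cancel. We find
\[
\Xi_A=Ae^{-ix}(4x)^{-ib}e^{\pi b/2}\,\frac{\Gamma(1+i\nu)}{\Gamma(1+ia)}+O(x^{-1/2}),
\]
and similarly for $\Xi_B$. By (\ref{inf}), the limit is
\begin{equation}\label{xi1}
\frac{\Xi_A}{\Gamma(1+i\nu)}=\frac{A_+4^{-ib_+}e^{\pi b_+/2}}{\Gamma(1+ia_+)},\qquad
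\frac{\Xi_B}{\Gamma(1+i\nu)}=\frac{B_+4^{-ia_+}e^{-\pi a_+/2}}{\Gamma(1+ib_+)} .
\end{equation}

{\bf Case II: $x\to0$.} Take $\lambda_1=x^{-1/2}$. On $1<\lambda\le\lambda_1$ we drop $x\sigma_1$, at a cost $O(x^{1/2})$. Put
\[
\tau=\frac{\lambda-1}{\lambda+1},\qquad \theta=\tau\partial_\tau,\qquad y=\tau^{i\nu/2}(1-\tau)^{-id}(Uf_1,Vf_2)^T .
\]
The remaining equation becomes
\[
\theta f_1=ir(f_2-f_1),\qquad \theta f_2=ip(f_1-f_2)-\frac{2id\,\tau}{1-\tau}f_2,\qquad f_1(0)=f_2(0)=1 .
\]
Eliminating $f_2$ gives $\theta(\theta+i\nu)f_1=\tau(\theta+2ir)(\theta-id)f_1$. Hence $f_1={}_2F_1(2ir,-id;1+i\nu;\tau)$. This series converges at $\tau=1$, uniformly for bounded parameters, and Gauss's formula gives
\[
f_1(1)=\frac{\Gamma(1+i\nu)\,G(d)}{\Gamma(1+2ip)},\qquad
G(d)=\frac{\Gamma(1+2id)}{\Gamma(1+id)}=\frac{4^{id}}{\sqrt\pi}\,\Gamma(\tfrac12+id).
\]
The second component follows by exchanging $U$ and $V$. With $z=x\lambda$, we thus have at $\lambda=\lambda_1$
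\[
\frac y{\Gamma(1+i\nu)}=\frac{U(2x)^{-id}G(d)}{\Gamma(1+2ip)}\binom{z^{id}}0+\frac{V(2x)^{id}G(-d)}{\Gamma(1+2ir)}\binom0{z^{-id}}+o(1).
\]

On $\lambda\ge\lambda_1$ we replace $L_1$ by $x\sigma_1+d\sigma_3/\lambda$, again at a cost $O(x^{1/2})$. This is the model equation with $Q$ replaced by $d\sigma_3$, and $z=x^{1/2}$ is small at $\lambda_1$. The solution starting as $(z^{id},0)^T$ is the model solution with $a=b=d$ and $A=B=1/\sqrt2$. The one starting as $(0,z^{-id})^T$ has $a=b=-d$ and $A=-B=1/\sqrt2$. By (\ref{kum}), the $(A,B)$ components of $e^{-iz\sigma_1}y$ tend, for these two solutions, to
\[
\frac{2^{-id}G(d)}{\sqrt2}\big(e^{\pi d/2},\,e^{-\pi d/2}\big)\qquad{\rm and}\qquad
\frac{2^{id}G(-d)}{\sqrt2}\big(e^{-\pi d/2},\,-e^{\pi d/2}\big).
\]
Finally $Ux^{-id}\to U_-$ and $Vx^{id}\to V_-$ by (\ref{zero}). This gives a second expression for $\Xi$.

\subsection*{c) The switching law}

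In this subsection $p,r,d$ denote the limits at $x=0$, and $a,b$ the limits at $x=\infty$. Define
\begin{equation}\label{XY}
X=U_-\,\frac{4^{id}\,\Gamma(\frac12+id)^2}{\pi\,\Gamma(1+2ip)},\qquad
Y=V_-\,\frac{4^{-id}\,\Gamma(\frac12-id)^2}{\pi\,\Gamma(1+2ir)} .
\end{equation}
Equating the two expressions for $\Xi$, we conclude that \emph{for all real $\alpha,\beta$ and all $k>0$, the data {\rm(\ref{zero})} and {\rm(\ref{inf})} are related by}
\begin{equation}\label{con}
\begin{aligned}
A_+&=\frac{4^{ib}e^{-\pi b/2}\,\Gamma(1+ia)}{\sqrt2}\big(e^{\pi d/2}X+e^{-\pi d/2}Y\big),\\
B_+&=\frac{4^{ia}e^{\pi a/2}\,\Gamma(1+ib)}{\sqrt2}\big(e^{-\pi d/2}X-e^{\pi d/2}Y\big).
\end{aligned}
\end{equation}

It remains to find $a$ and $b$. Let $g\ne0$. From $|\Gamma(1+iq)|^2=\pi q/\sinh\pi q$ and $|\Gamma(\frac12+iq)|^2=\pi/\cosh\pi q$ we get
\[
g|X|^2=\frac{\sinh2\pi p}{2\pi\cosh^2\pi d},\qquad g|Y|^2=\frac{\sinh2\pi r}{2\pi\cosh^2\pi d}.
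\]
The squared modulus of the first equation (\ref{con}) reads
\[
e^{\pi\nu}-e^{\pi(b-a)}=\pi g\,\big|e^{\pi d/2}X+e^{-\pi d/2}Y\big|^2 .
\]
Using $e^{\pi d}\sinh2\pi p+e^{-\pi d}\sinh2\pi r=e^{\pi\nu}\cosh2\pi d-e^{-\pi\nu}$, we obtain
\begin{equation}\label{ab}
e^{\pi(b-a)}=\frac{\cosh\pi\nu}{\cosh^2\pi d}-2\pi g\,{\rm Re}(X\bar Y).
\end{equation}
Equivalently, with $\Theta=\arg(X\bar Y)$,
\begin{equation}\label{law}
|A_+|^2-|B_+|^2=\frac1{\pi g}\ln\frac{\cosh^2\pi d}{\cosh\pi\nu-{\rm sgn}(g)\sqrt{\cosh^2\pi\nu-\cosh^2\pi d}\,\cos\Theta}.
\end{equation}
The denominator is always positive. Together with $a+b=\nu$, Eqs.~(\ref{XY})--(\ref{ab}) give $(A_+,B_+)$ as an explicit smooth function of $(U_-,V_-)$.

For circular polarization, $V_-=0$, we have $d=\nu$ and
\begin{equation}\label{circ}
|A_+|^2-|B_+|^2=\frac1{\pi g}\ln\cosh\pi\nu .
\end{equation}
A strong circularly polarized wave therefore switches almost entirely into one linear mode. The intensity left in the other mode tends to $\ln2/(2\pi|g|)$ as $m\to\infty$.

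\section{Propagation of pulses}

We place the input of the fiber at $x=1$, and consider
\begin{equation}\label{W}
iW_x+\frac\epsilon{x^2}W_{\xi\xi}+k\sigma_1W+\frac1xN(W)=0,\qquad W(1,\xi)=F(\xi),
\end{equation}
where $F$ is a Schwartz function and $0\le\epsilon\le\frac14$. For $\epsilon>0$, Eq.~(\ref{W}) is equivalent to (\ref{sys}) under
\begin{equation}\label{lens}
\psi=x^{-1/2}e^{it^2/4x}\,W(x,\sqrt\epsilon\,t/x).
\end{equation}
The standard choice is $\epsilon=\frac14$, so that $\xi=t/2x$. The other values are needed only for Example 2 below. By the usual local theory \cite{CA}, $W$ is continuous in every Sobolev space $H^n$, conserves $\|W\|_2$, and can be continued as long as it is bounded. Norms and the symbol $\partial$ refer to $\xi$.

We call $W$ \emph{dispersive} if it is bounded for $1\le x<\infty$ and
\[
\omega(x)=\sup\big\{|W(x,\xi)-W(x,\xi')|:\ |\xi-\xi'|\le x^{-1/4}\big\}\longrightarrow0\qquad(x\to\infty).
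\]
For $k=0$ the solutions of (\ref{red}) are
\begin{equation}\label{k0}
\Phi_0=\big(U_0x^{i(hm_0+d_0)},\ V_0x^{i(hm_0-d_0)}\big)^T,
\end{equation}
where $m_0,d_0$ are formed from $U_0,V_0$ as in (\ref{not}). Suppose that $W-\Phi_0\to0$ uniformly, with bounded H\"older continuous $U_0(\xi),V_0(\xi)$. This is the usual modified scattering, and it implies that $W$ is dispersive.

\subsection*{a) Stability of dispersive pulses}

\emph{Let the solution $W^0$ with parameters ${\bf q}^0$ be dispersive, where ${\bf q}=(\epsilon,k,\alpha,\beta)$. Then, for ${\bf q}$ near ${\bf q}^0$, the solution $W$ with the same input is dispersive, and}
\begin{equation}\label{stab}
|W|\le M,\qquad \|\partial^jW\|_2\le Cx^{j/4}\quad(j=1,2,3),
\end{equation}
\emph{with $M$ and $C$ independent of ${\bf q}$.}

The proof follows the familiar scheme of interpolating between a growing high norm and a bounded low norm. The estimate (\ref{lip}) takes the place of a smallness assumption. Choose $M$ with $|W^0|\le M-1$.

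\medskip
{\bf Step 1: bounded distances.} As long as $|W|\le M$, energy estimates give $\|\partial W\|_2\le Cx^C$, the same bound for $W^0$, and
\[
\frac d{dx}\|W-W^0\|_2\le\frac Cx\|W-W^0\|_2+C|{\bf q}-{\bf q}^0|+|\epsilon-\epsilon^0|\,\|\partial^2W^0\|_2 .
\]
We apply Gronwall's inequality and $\|f\|_\infty^2\le\|f\|_2\|\partial f\|_2$. By continuation, $W\to W^0$ uniformly on every bounded interval of $x$ as ${\bf q}\to{\bf q}^0$. If only $k$ is varied, the same estimates give, for some $K\ge1$ and as long as $|W|\le M$,
\begin{equation}\label{fin}
\|W-W^0\|_\infty\le C|k-k^0|^{1/2}x^K .
\end{equation}

{\bf Step 2: high derivatives.} For $1\le j\le n$ we have
\begin{equation}\label{gn}
\|\partial^jW\|_{2n/j}\le C_n\,\omega^{1-j/n}\big(\|\partial^nW\|_2+x^{n/4}\|F\|_2\big)^{j/n}.
\end{equation}
To see this, let $S$ be the convolution of $W$ with a smooth kernel of unit integral, rescaled to have support in $|\xi|\le x^{-1/4}$. Then $\|W-S\|_\infty\le C\omega$ and $\|\partial^n(W-S)\|_2\le C\|\partial^nW\|_2$. So the Gagliardo--Nirenberg inequality gives (\ref{gn}) for $W-S$. For $S$ it follows by interpolating between $\|\partial^jS\|_\infty\le C_n\omega x^{j/4}$ and $\|\partial^jS\|_2\le C_nx^{j/4}\|F\|_2$.

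Now expand $\partial^nN(W)$. The terms in which all derivatives fall on one factor are bounded by $C_0|W|^2|\partial^nW|$, where \emph{$C_0$ does not depend on $n$}. In every other term at least two factors are differentiated. H\"older's inequality, (\ref{gn}) and $\omega\le2M$ then give, as long as $|W|\le M$,
\begin{equation}\label{en}
x\frac d{dx}\|\partial^nW\|_2\le C_0M^2\|\partial^nW\|_2+C_nM\omega\big(\|\partial^nW\|_2+x^{n/4}\|F\|_2\big).
\end{equation}
Fix, in this order, $n>4(C_0M^2+1)$, a number $0<\omega_*\le1$ with $C_nM\omega_*\le1$, and $x_0\ge1$ such that the oscillation of $W^0$ is at most $\omega_*/4$ for $x\ge x_0$. Assume that
\begin{equation}\label{boot}
|W|\le M\ \ {\rm on}\ [1,x_*],\qquad \omega\le\omega_*\ \ {\rm on}\ [x_0,x_*].
\end{equation}
Integrating (\ref{en}) first on $[1,x_0]$ and then on $[x_0,x_*]$, we get $\|\partial^nW\|_2\le Cx^{n/4}$. Here $C$ is independent of $x_*$ and ${\bf q}$. Interpolation with $\|W\|_2=\|F\|_2$ gives (\ref{stab}) on $[1,x_*]$. In particular, with $P=i\epsilon x^{-2}\partial^2W$,
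\begin{equation}\label{rem}
\|\partial W\|_\infty\le Cx^{3/8},\qquad \|P\|_\infty\le C\epsilon\,x^{-11/8},\qquad \|P\|_2\le Cx^{-3/2}.
\end{equation}

{\bf Step 3: closing the estimates.} For fixed $\xi$, the function $W$ solves (\ref{red}) with the term $P$ added to the derivative. Hence $\partial_x|W|\le|P|$. Also, the derivative of $T(x,x')W(x',\xi)$ with respect to $x'$ is $DT(x,x')P(x',\xi)$. By (\ref{lip}),
\begin{equation}\label{alek}
\big|T(x,x'')W(x'',\xi)-T(x,x')W(x',\xi)\big|\le C\int_{x'}^{x''}\Big(1+\Big|\ln\frac x\zeta\Big|\Big)^2|P(\zeta,\xi)|\,d\zeta .
\end{equation}
Take $x''=x$ and $x'=x^{1/3}$. By (\ref{rem}), the right-hand side is at most $C(1+\ln x)^2x^{-1/8}$. At the distance $x'$, the oscillation of $W$ over an interval of length $x^{-1/4}$ is at most $Cx^{1/8}x^{-1/4}$. Applying (\ref{lip}) once more, we obtain, for $1\le x_1\le x\le x_*$,
\[
\omega(x)\le C(1+\ln x)^2x^{-1/8},\qquad \|W(x)\|_\infty\le\|W(x_1)\|_\infty+Cx_1^{-3/8}.
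\]
Choose $x_1\ge x_0$ so large that the first bound is below $\omega_*/2$ for $x\ge x_1$, and that $Cx_1^{-3/8}\le\frac14$. Then use Step 1 to take ${\bf q}$ so close to ${\bf q}^0$ that $|W-W^0|\le\omega_*/8$ on $[1,x_1]$.

Now (\ref{boot}) holds with $x_*=x_1$. Whenever it holds with some $x_*\ge x_1$, it holds with the better bounds $M-\frac12$ and $\omega_*/2$. By continuity it holds for all $x_*$, and the assertion is proved.

\subsection*{b) The asymptotic form of a pulse}

Let $\epsilon=\frac14$, and write $W_k$ for the solution of (\ref{W}) with fixed $\alpha,\beta,F$. Our main statement is the following.

\emph{Suppose that $W_0$ is dispersive. There are $k_0,\delta,C>0$ with the following properties. For $0\le k\le k_0$ and every $\xi$, there is a unique solution $\Phi_k(\cdot,\xi)$ of {\rm(\ref{red})} such that}
\begin{equation}\label{main}
\big|\psi(x,t)-x^{-1/2}e^{it^2/4x}\,\Phi_k(x,t/2x)\big|\le Cx^{-7/8}\qquad(x\ge1,\ t\in\mathbb R).
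\end{equation}
\emph{Write $\Phi_0$ in the form {\rm(\ref{k0})}. For $0<k\le k_0$, the data {\rm(\ref{zero})} of $\Phi_k$ are}
\begin{equation}\label{data}
U_-=U_0\,k^{-i(hm_0+d_0)}+O(k^\delta),\qquad V_-=V_0\,k^{-i(hm_0-d_0)}+O(k^\delta),
\end{equation}
\emph{uniformly in $\xi$. Consequently the final amplitudes $A_+(\xi),B_+(\xi)$ are given, up to $O(k^\delta)$, by {\rm(\ref{XY})--(\ref{ab})} evaluated at the leading terms of {\rm(\ref{data})}.}

To prove this, take $k_0$ so small that (\ref{stab}) and (\ref{rem}) hold. By (\ref{alek}), the solutions $T(x,x'')W_k(x'',\xi)$ of (\ref{red}) converge as $x''\to\infty$. Their limit is a solution $\Phi_k(x,\xi)$. Putting $x'=x$ in (\ref{alek}), and using Minkowski's inequality for the $L^2$ norm, we get
\begin{equation}\label{err}
\|W_k-\Phi_k\|_\infty\le Cx^{-3/8},\qquad \|W_k-\Phi_k\|_2\le Cx^{-1/2}.
\end{equation}
This gives (\ref{main}). Two solutions of (\ref{red}) which differ by $O(x^{-3/8})$ coincide by (\ref{lip}), so $\Phi_k$ is unique.

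Next take $x=k^{-1/(4K)}$. By (\ref{fin}) and (\ref{err}), $\Phi_k-\Phi_0=O(k^{3/(32K)})$ at this point. Since $kx\le k^{3/4}$, formula (\ref{zero}) applies there. Comparing moduli, we see that $m$ and $d_-$ differ from $m_0$ and $d_0$ by $O(k^{3/(32K)})$. Comparing the complex amplitudes costs one more factor $|\ln k|$. This gives (\ref{data}) for any $\delta<3/(32K)$. The last assertion follows because the connection map is smooth, hence Lipschitz on bounded sets.

\medskip
We note two consequences for $\alpha\ne\beta$. First, the angle in (\ref{law}) takes the form $\Theta=\Theta_0(\xi)-2d_0(\xi)\ln k$. On a ray with $U_0V_0d_0\ne0$ the final polarization therefore has no limit as $k\to0$. It is asymptotically periodic in $\ln k$, with period $\pi/|d_0|$.

Second, consider the final difference between the energies of the two linear modes,
\[
\Delta(k)=\lim_{x\to\infty}2\,{\rm Re}\int u\bar v\,dt .
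\]
For $k>0$ it equals $2\int(|A_+|^2-|B_+|^2)\,d\xi$, by (\ref{err}), (\ref{inf}) and dominated convergence. The functions $m_k=|\Phi_k|^2$ have the common integral $\|F\|_2^2$, and converge pointwise to $m_0$ as $k\to0$. By Scheff\'e's lemma they converge in $L^1$. Since $m_k$ dominates the integrand, we may pass to the limit under the integral.

For a nonzero circularly polarized input, $v(1,t)=0$, we have $V_0=0$ and $\Delta(0)=0$. On the other hand, (\ref{circ}) and the symmetry $v\to-v$ give
\begin{equation}\label{jump}
\lim_{k\to0^\pm}\Delta(k)=\pm\frac2{\pi g}\int\ln\cosh\big(\pi g|U_0(\xi)|^2\big)\,d\xi\ \ne\ 0 .
\end{equation}
An arbitrarily weak birefringence thus transfers a finite amount of energy between the linear modes.

\subsection*{c) Examples}

The hypothesis that $W_0$ is dispersive holds in each of the following cases.

\medskip
{\bf Example 1: weak pulses, any $\alpha,\beta$.} Multiplying $F$ by $\gamma$ is equivalent to multiplying $\alpha$ and $\beta$ by $\gamma^2$. For $\alpha=\beta=0$ the solution is bounded in $H^2$, hence dispersive. By subsection a), the input $\gamma F$ is dispersive for small $\gamma$.

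\medskip
{\bf Example 2: chirped pulses of any amplitude, any $\alpha,\beta$.} For $\epsilon=k=0$ the solution of (\ref{W}) is (\ref{k0}) with $(U_0,V_0)^T=F$, and it is dispersive. By subsection a) this remains true for small $\epsilon$. By (\ref{lens}), the input
\[
\psi(1,t)=e^{it^2/4}F(\sqrt\epsilon\,t)
\]
is therefore dispersive for every Schwartz function $F$ and all sufficiently small $\epsilon>0$. Moreover, (\ref{rem}) shows that $m_0(\xi)=|F(2\sqrt\epsilon\,\xi)|^2+O(\epsilon)$. Hence arbitrarily large values of $|\nu|$ in (\ref{law}) are attained by pulses of finite energy.

\medskip
{\bf Example 3: arbitrary pulses in the defocusing case.} Let $\alpha<0$, and suppose that either $\beta=0$ or the input is circularly polarized. At $k=0$ each component then solves $iu_x+u_{tt}+\alpha|u|^2u=0$. Let $\varrho$ be the reflection coefficient of $\sqrt{|\alpha|/2}\,u$, normalized as in \cite{DZ}. For Schwartz data it is a Schwartz function with $\sup|\varrho|<1$. Theorem 1.10 of \cite{DZ} states, in our variables, that for any $\kappa<\frac14$
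\[
u=x^{-1/2}e^{it^2/4x}\Big(U_0\,x^{i\alpha|U_0|^2}+O(x^{-\kappa})\Big),\qquad |U_0(\xi)|^2=\frac{\ln(1-|\varrho(\xi)|^2)}{2\pi\alpha},
\]
uniformly in $\xi=t/2x$. By the explicit phase given there, $U_0$ is the product of $\varrho$, a smooth function of $|\varrho|^2$, and
\[
\exp\Big(\frac i\pi\int_{-\infty}^\xi\ln(\xi-\zeta)\,d\ln\big(1-|\varrho(\zeta)|^2\big)\Big).
\]
So $U_0$ is bounded and Lipschitz, and \emph{every} such Schwartz input is dispersive. For circular polarization and any $\beta\ne\alpha$, Eq.~(\ref{jump}) becomes
\begin{equation}\label{expl}
\lim_{k\to0^+}\Delta(k)=\frac4{\pi(\alpha-\beta)}\int\ln\cosh\Big[\frac{\alpha-\beta}{4\alpha}\ln\big(1-|\varrho(\xi)|^2\big)\Big]d\xi .
\end{equation}

\section{Conclusions}

Although Eqs.~(\ref{sys}) are in general not integrable, their Galilean reduction is solvable for all Kerr coefficients. It leads to the Painlev\'e equation (\ref{P3}) for real $k$ and to Bessel functions for imaginary $k$. For real $k$ the connection problem has the explicit solution (\ref{XY})--(\ref{law}).

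These solutions also have the physical role sought in \cite{AL}. They describe, ray by ray, how a dispersing pulse passes from the regime $x\ll1/k$ to the regime $x\gg1/k$. This gives closed formulae, such as (\ref{expl}), for large pulses of a nonintegrable system.

We have not treated values of $k$ which are neither real nor imaginary. The results of Sec.~5 are restricted to small $k$, with $k_0$ and $\delta$ depending on the pulse, and they exclude pulses containing solitons.

\end{document}
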